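# A short proof of the edge bound for adjacency-crossing graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a simple drawing on $n\ge3$ vertices in which no edge is crossed by two independent edges has at most $5n-10$ edges, and at most $5n-11$ if its edges are straight. The proof consists of Euler's formula and two lemmas. No edge is redrawn.

## 1. Introduction

Graphs have no loops or parallel edges. In a *simple drawing*, edges are Jordan arcs with no vertex in their interior, and two edges have at most one common point, which is a common endpoint or a proper crossing. Two edges are *adjacent* if they share an endpoint.

**Theorem** (Ackerman and Keszegh [1]). *Let $G$ be a graph with $n\ge 3$ vertices and $m$ edges, with a simple drawing in which any two edges that cross the same edge are adjacent. Then $m\le 5n-10$. If the edges are straight-line segments, then $m\le 5n-11$.*

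Both bounds are attained for infinitely many $n$ by constructions of Kaufmann and Ueckerdt [6].

**Previous proofs.** The bound $5n-10$ was first stated in [6] for fan-planar drawings, and was transferred to wider classes in [3, 4]. A gap in the proof in [6] is reported in [5]. I know of two complete proofs of this bound in the generality above.

- Ackerman and Keszegh [1] prove the whole theorem directly. They use five discharging steps, supported by thirteen propositions.
- Kaufmann, Klemz, Knorr, Reddy, Schröder and Ueckerdt [5] give a short proof of $5n-10$ for *fan-crossing* drawings, in which, additionally, no edge crosses all three edges of a 3-cycle. To remove this restriction they invoke Brandenburg's redrawing theorem [3, Theorem 1]. Its proof sorts the edges crossing a 3-cycle into nine types and reroutes them in three substantial lemmas.

**What is new.** The contribution is a simpler proof of the full theorem. In [1], both ends of every edge receive the same fixed charge, and most of the work goes into repairing the cells that overpay. Here no cell overpays. The two ends of an edge may receive different amounts, and any shortfall is recovered along that same edge (Lemma 2). Crossed 3-cycles then cost only Lemma 1 and the last step of Lemma 2. These few lines take the place of the redrawing theorem.

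The initial charge is that of Ackerman and Tardos [2], scaled as suggested by the Density Formula of [5]. Following a triangle through a row of quadrilaterals is the standard "wedge" construction, also used in [1]. Lemma 1 is in the spirit of the pentagon and hexagon arguments of [1]. No result from these papers is assumed.

## 2. Cells

Both bounds hold for $n=3$. By induction, deleting a vertex of degree at most one or treating components separately, we may assume that $G$ is connected and has minimum degree at least two.

Crossing edges are not adjacent, so no three edges cross pairwise. We also use the following obvious fact.

> **(T)** No fourth edge is adjacent to all three edges of a 3-cycle.

The crossings cut the edges into *segments*. A segment is *inner* if both its ends are crossings. The word *vertex* always means a vertex of $G$. The vertices, crossings and segments form a connected simple plane graph, whose faces we call *cells*. Each segment has two *sides*, and each side belongs to a cell. Sides and corners of a cell are counted with multiplicity along its boundary walk.

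The *size* $s(f)$ of a cell $f$ is its number of sides plus its number of corners at vertices. If there are $X$ crossings, then there are $m+2X$ segments and, by Euler's formula, $m+X-n+2$ cells. The sizes sum to $2(m+2X)+2m$. Hence

$$\sum_f \bigl(s(f)-4\bigr)=4n-8. \tag{1}$$

Every cell has at least three sides. A cell with exactly three has a corner at a vertex, since no three edges cross pairwise. So $s(f)\ge4$, with equality for just two kinds of cells, which we call *small*:

- a *triangle* has two *legs* meeting at a vertex, and an inner third side, its *base*;
- a *quad* has four sides, all inner.

All other cells are *big*. A big cell is *poor* if it has size 5, or has size 6 and no corner at a vertex. Otherwise it is *rich*.

**Exits.** Leave a triangle through its base, and whenever you enter a quad, leave it through the opposite side. This walk runs between the two edges that carry the legs, away from their common endpoint, so it must stop. It cannot stop in a triangle, because those two edges would then share both endpoints. Thus it enters a big cell through an inner side of that cell. We call this side the *exit* of the triangle. The walk can be retraced from the exit, so different triangles have different exits.

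An inner side of a big cell is *spare* if it is not an exit, or if its cell is rich.

## 3. Two lemmas

**Lemma 1.** *Let a quad have its sides on the edges $a,b,a',b'$, in this cyclic order, and let $u$ be the common endpoint of $a$ and $a'$. Suppose that the cell $f$ across its side on $a$ is poor. If $b$ crosses $a'$, $a$ and a third edge $c$ consecutively, in this order, then $c$ is incident with $u$.*

*Proof.* Otherwise the pairwise adjacent edges $a',a,c$ form a 3-cycle. Since $b'$ crosses $a$ and $a'$, it contains no vertex of this cycle. So $b'$ and $c$ have no common endpoint.

The cell $f$ has consecutive sides on $b',a,b,c$, joined at three crossings. Being poor, it either has four sides and its fourth corner at a vertex, or has five or six sides, all inner.

With four sides, $b'$ and $c$ share an endpoint. With five, they cross a common edge. Both are impossible, so $f$ has six sides, lying on edges $b',a,b,c,d,h$ in this order. Now $a',a,h$ cross $b'$ at three different points, and $c,h$ cross $d$ at two different points. Thus $h$ is a fourth edge adjacent to $a'$, $a$ and $c$, contrary to (T). ∎

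The two end segments of a crossed edge $e$ have four sides in total. Let $t(e)\le4$ be the number of these sides that are legs of triangles.

**Lemma 2.** *Every crossed edge $e$ carries at least $t(e)-2$ spare sides.*

*Proof.* We may assume $t(e)\ge3$. If an inner segment of $e$ borders only big cells, then neither of its sides is an exit, so both are spare. We may therefore also assume:

> (∗) Every inner segment of $e$ borders a small cell.

Orient $e=up$ from $u$ to $p$ so that its first segment borders two triangles. Its last segment borders at least one.

Each crossing on $e$ has a left and a right *neighbour*: the next crossing or vertex in that direction along the edge that crosses $e$ there. A neighbour has *type $u$* if it is a crossing with an edge incident with $u$. *Type $p$* is defined likewise. No neighbour has both types, as there are no parallel edges. Because of the triangles at the ends of $e$, the first crossing has two neighbours of type $u$, and the last crossing has a neighbour of type $p$.

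Call an inner segment of $e$ a *$u$-segment* if it separates a big cell from a quad whose opposite side lies on an edge incident with $u$.

**Step 1. After every crossing with two neighbours of type $u$, there is a $u$-segment.**

The last crossing does not have two such neighbours. So, moving forward along $e$, we reach an inner segment whose initial point has two and whose final point does not. This segment borders no triangle, since neither neighbour of its initial point is a vertex. It does not border two quads, since its final point would then have two neighbours of type $u$. By (∗), it is a $u$-segment.

In particular, $u$-segments exist. Let $xy$ be the **last** one, with $x$ before $y$. By symmetry, let its quad $q$ be on the left and its big cell $f$ on the right. Let $b'$ and $b$ be the edges crossing $e$ at $x$ and $y$, respectively. We will prove:

> (∗∗) Either the side $xy$ of $f$ is spare, or $t(e)=3$ and $e$ carries another spare side.

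This suffices when $t(e)=3$. When $t(e)=4$, it applies from both ends of $e$, and gives spare sides on a $u$-segment and on a $p$-segment. No segment is of both kinds, so these two sides are different.

To prove (∗∗), suppose that the side $xy$ of $f$ is not spare. Then $f$ is poor and this side is an exit. Hence $b'$ and $b$, followed to the left from $e$, end at the same vertex $v$. Step 2 establishes the rest of this picture.

```
              v
            /   \
           b'     b      d
           |      |      |
        ---+------+--    |              left
           |  q   |  g   |
  u -------x------y------z------- p
           |  f    \ r  /
           |        \  /                right
                     w
```

**Step 2. The next segment of $e$ is the base of a triangle on its right.**

The left neighbour of $y$ has type $u$. If its right neighbour were a crossing, then it too would have type $u$, by Lemma 1 applied to $q$ and $f$. Step 1 would then give a later $u$-segment. So the right neighbour of $y$ is a vertex $w$, and $b=vw$.

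Since $y$ has no neighbour of type $p$, it is not the last crossing. Let $z$ be the next crossing, and let $d$ be the edge crossing $e$ there. Let $g$ and $r$ be the cells to the left and right of $yz$.

The neighbours of $y$ show that $g$ is not a triangle and $r$ is not a quad. If $r$ were big, then $g$ would be a quad by (∗), and $yz$ would be a later $u$-segment. So $r$ is a triangle, and $w$ is also the right neighbour of $z$.

**Step 3. We have $t(e)=3$, and $g$ is rich.**

The edges $b',b,d$ are pairwise adjacent, and $b'$ and $d$ meet $b$ at its two different endpoints. So they form a 3-cycle. By (T), no other edge crosses $e$, and $z$ is the last crossing. Its right neighbour is a vertex, so $zp$ has no triangle on its right. Thus $t(e)=3$, and the left neighbour of $z$ has type $p$.

The left neighbours of $y$ and $z$ have different types, so $g$ is not a quad. Hence $g$ is big. It lies across the side of $q$ on $b$. The edge $e$ crosses $b',b,d$ consecutively, and $d$ is not incident with the common endpoint $v$ of $b$ and $b'$. By Lemma 1, $g$ is not poor. So $g$ is rich, and its side $yz$ is spare. This proves (∗∗). ∎

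## 4. Proof of the theorem

Give each cell of size $s$ the charge $5(s-4)$. By (1), the total is $20n-40$. Move charge to the sides as follows.

1. Every big cell gives each of its sides $1$, plus $\frac12$ for each end of that side that is a vertex.
2. Every rich cell gives each of its inner sides a further $1$.
3. Every exit passes $\frac12$ to each leg of its triangle.

**No cell ends with negative charge, and every rich cell keeps a positive amount.** Small cells have nothing and pay nothing. A big cell pays exactly $s$ under rule 1, which leaves $4(s-5)\ge0$. If $s\ge7$, this exceeds $s$, and hence exceeds the cost of rule 2. A rich cell of size 6 has $4$ left. It has at most five sides, of which at least two end at a vertex, so rule 2 costs it at most $3$.

**The sides along each edge hold at least $4$ in total.** No side has negative charge. The two sides of an uncrossed edge belong to big cells and hold $2$ each. On a crossed edge $e$, each of the four sides of the end segments holds $\frac12$ if it is a leg, and $\frac32$ otherwise. Together they hold $6-t(e)$. Every spare side holds at least $1$, so by Lemma 2 the total on $e$ is at least

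$$\bigl(6-t(e)\bigr)+\bigl(t(e)-2\bigr)=4.$$

Therefore $4m\le 20n-40$, that is, $m\le5n-10$.

Finally, suppose that the edges are straight. The vertices are not all collinear, since $G$ contains a cycle. The extreme points of their convex hull give the unbounded cell at least three corners at vertices. This cell is therefore rich and keeps a positive charge. Hence $4m<20n-40$, and $m\le5n-11$. ∎
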